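\documentclass[oneside]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\lto}{\rightsquigarrow}
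\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}
\allowdisplaybreaks

\begin{document}
\title[The Dirichlet problem with conservative noise]{The Dirichlet problem for degenerate diffusion equations with conservative noise: signed data and the square-root threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider nonlinear diffusion equations with conservative Stratonovich noise in bounded domains. Existence, uniqueness and an almost sure $L_1$-estimate are proved for entropy solutions with integrable initial data of any sign and continuous Dirichlet data. The diffusion may be singular, and it may vanish on intervals or identically. The noise coefficient may behave like $|u|^\theta$ near zero for any $\theta>1/2$. This range is optimal: for non-degenerate noise, zero boundary data and $\theta\le1/2$, there is no non-trivial non-negative solution.
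\end{abstract}
\maketitle

\section{Introduction}

We study the Dirichlet problem
\begin{equation}\label{eq:main}
\begin{aligned}
\dd u&=\big(\Delta\Phi(u)+\nabla\cdot G(x,u)+F(x,u)\big)\dd t+\nabla\cdot\sigma^k(x,u)\circ\dd W^k&&\text{in }(0,T)\times D,\\
u(0)&=\xi\quad\text{in }D,\qquad u=g\quad\text{on }(0,T)\times\partial D,
\end{aligned}
\end{equation}
in a bounded domain $D\subset\R^d$ of class $C^2$, with $\Phi$ non-decreasing. The $W^k$ are independent Brownian motions on a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfying the usual conditions, $\circ$ denotes Stratonovich integration, and a repeated index $k$ is summed.

The example to keep in mind is
\begin{equation}\label{eq:model}
\dd u=\Delta(|u|^{m-1}u)\,\dd t+\nabla\cdot\big(v^k(x)|u|^\theta\big)\circ\dd W^k .
\end{equation}
For $u\ge0$ and $\theta=1$ it describes a gas in a porous medium with a random velocity field. For $\theta=m/2$ it models the fluctuations of a zero range process, and the case $m=1$, $\theta=1/2$ is the Dean--Kawasaki equation with correlated noise; see \cite{FG24}. Problem \eqref{eq:main} also contains Stefan problems and, for $\Phi\equiv0$, scalar conservation laws with a Brownian flux.

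Without a boundary, such equations have been treated by pathwise methods \cite{LPS13,GS17,FG19}, in an entropy formulation \cite{DG20}, and in a renormalized kinetic formulation \cite{FG24}. The last of these covers the square root for non-negative solutions, and Fehrman \cite{Feh25} extended it to the Neumann problem.

For the Dirichlet problem, our starting point is the theorem of Du, Liu and Wang \cite{DLW22}. They proved existence, uniqueness and $L_1$-stability in expectation for $g=0$ and non-negative $\xi\in L_{m+1}$. In their theorem $\Phi$ is strictly increasing and of porous medium type with $m>1$, the coefficient $\sigma$ is twice differentiable in $u$ with bounded first derivative, and
\begin{equation}\label{eq:zero}
\nabla\cdot\sigma^k(x,0)=0,\qquad \nabla\cdot G(x,0)+F(x,0)\ge0 .
\end{equation}
In view of \cite{FG24}, they asked how the regularity of $\sigma$ can be relaxed. Clini \cite{Cli23} obtained pathwise well-posedness for power-law $\Phi$ and smooth noise whose characteristics do not leave $D$; his uniqueness result covers signed data when $m=1$ or $m>2$. Popat \cite{Pop24} carried the theory of \cite{FG24} over to Dirichlet conditions, for non-negative solutions, strictly increasing $\Phi$, noise of product form, and a class of boundary data containing constants and smooth positive functions. Ergodicity in that setting is studied in \cite{PW25}. Boundary value problems with hyperbolic degeneracy have been solved for non-conservative noise \cite{BVW14,KN15,FLM22}. We know of no corresponding result for nonlinear conservative noise.

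Theorem \ref{thm:main} contains the theorem of \cite{DLW22} and extends it as follows.
\begin{itemize}[leftmargin=2em]
\item The function $\Phi$ need not be strictly increasing. Any locally absolutely continuous $\Phi$ with $\sqrt{\Phi'}\in BV_{\rm loc}$ is allowed, including $\Phi\equiv0$.
\item The initial datum is any random element of $L_1(D)$, the boundary datum is any continuous function, and \eqref{eq:zero} is not required. Nothing is assumed about the direction of the noise at $\partial D$.
\item The $L_1$-estimate holds almost surely. It is a contraction when $F$ is non-increasing in $u$.
\item If $\nabla\cdot\sigma^k(x,0)=0$, the coefficients may be singular at $u=0$. Signed solutions of \eqref{eq:model} are covered for all $m>0$ and $1/2<\theta\le\max\{1,(m+1)/2\}$.
\end{itemize}
Theorem \ref{thm:non} shows that the condition $\theta>1/2$ is necessary when $g=0$ and the noise is non-degenerate. For power nonlinearities this settles the question of \cite{DLW22}. In particular, the square-root theory on the torus has no counterpart for the homogeneous Dirichlet problem; Remark \ref{rem:popat} explains the consequence for \cite{Pop24,PW25}.

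The proof of Theorem \ref{thm:main} has two steps, as in \cite{Per98,DV10}.
\begin{enumerate}
\item We prove the $L_1$-estimate for generalized (measure-valued) solutions of the kinetic form of the equation, with the parabolic dissipation of \cite{CP03}.
\item We construct a generalized solution by vanishing viscosity. Comparing it with itself shows that it is a function.
\end{enumerate}

The main difficulty is at the boundary. As in \cite{Car99,BVW14,DLW22}, shifted mollifiers control the levels above $g$ and, separately, the levels below $g$; see \cite{MPT02,AWC06} for deterministic problems with non-zero data. Joining the two ranges at the level $g$ produces a local time, for which we have no bound when the noise does not vanish at that level. We therefore leave out a thin band of levels around $g$ and treat it with a convex function of the distance to $\partial D$. The second order terms, including the It\^o correction, then have a favourable sign up to a trace term which vanishes. What remains is bounded by the integral of the coefficients over the band. A second ingredient is to double the level variable along dilations instead of translations when the coefficients are singular at zero. This lets solutions change sign.

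Section \ref{sec:form} gives the formulation and the results. The $L_1$-estimates are derived in Section \ref{sec:L1}, and the approximate equations are studied in Section \ref{sec:app}. Section \ref{sec:ex} proves the two theorems. The commutator estimates are deferred to Section \ref{sec:aux}.

We use the following notation. For a function $\varphi$ of $(x,r)\in D\times\R$, the operators $\nabla$, $\dv$ and $\Delta$ act on $x$ with $r$ frozen, $\varphi_r=\partial_r\varphi$, and $\|\varphi(r)\|$ is the $W^{1,\infty}(D)$-norm of $\varphi(\cdot,r)$. The symbol $\nabla\cdot$ in \eqref{eq:main} is the total divergence. Sequences indexed by $k$ are measured in $l^2$. We write $\la f,\varphi\ra=\int_D\int_\R f\varphi\,\dd r\,\dd x$, and $a_\pm$ for the positive and negative parts of $a$. We fix a smooth probability density $\kappa$ supported in $(-1,1)$, a smooth non-decreasing $\vartheta$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and set
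\[
\kappa_\delta(r)=\delta^{-1}\kappa(r/\delta),\qquad\chi_R(r)=1-\vartheta(|r|/R),\qquad R_0=\sup|g|+3 .
\]

\section{Entropy formulation and main results}\label{sec:form}

Put
\[
\fa=\sqrt{\Phi'},\qquad b^k=\sigma^k_r,\qquad c^k=\dv\sigma^k,\qquad q=b^kc^k ,
\]
so that $c^k_r=\dv b^k$. The It\^o form of the equation is
\begin{equation}\label{eq:ito}
\dd u=\big[\nabla\cdot\big(\fa^2\nabla u+\tfrac12b^kN^k+G\big)+F\big]\dd t+N^k\dd W^k,\qquad N^k=b^k\cdot\nabla u+c^k,
\end{equation}
with all coefficients evaluated at $(x,u)$.

\begin{assumption}\label{as:basic}
The datum $g$ is continuous on $\partial D$. The coefficients are measurable, and $\Phi,\sigma,G$ are locally absolutely continuous in $r$, with $\Phi'\ge0$. There is $1\le\Lambda\in L_{2,\rm loc}(\R)$ such that
\[
\fa(r)+\|b(\cdot,r)\|_{W^{2,\infty}(D)}+\|G_r(r)\|\le\Lambda(r).
\]
Moreover, $\|c(0)\|<\infty$, the functions $\dv G(\cdot,0)$ and $F(\cdot,0)$ are bounded, and $F$ is Lipschitz in $r$ uniformly in $x$.
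\end{assumption}

\begin{assumption}\label{as:reg}
One of the following holds:
\begin{enumerate}[label=(\Alph*)]
\item $c\equiv0$, in which case we set $w\equiv0$;
\item \eqref{eq:w} holds with $w\equiv1$;
\item $c(\cdot,0)=0$, and \eqref{eq:w} holds with $w(r)=r$.
\end{enumerate}
Here \eqref{eq:w} asks that $b$ be locally absolutely continuous in $r$ on $\{w\ne0\}$ and that, for $R>0$ and $|\eta|\le1/2$,
\begin{equation}\label{eq:w}
|w(r)|\,\|b_r(r)\|\le\Lambda(r),\qquad\int_{-R}^R|\fa(r+\eta w(r))-\fa(r)|^2\dd r\le C_R|\eta| .
\end{equation}
\end{assumption}

\begin{assumption}\label{as:growth}
There are $p\ge1$ and $N_0\ge1$ such that
\[
|c|\le N_0(1+|r|)^p,\qquad|\dv q|+|\dv G|\le N_0(1+|r|)^{2p-1}.
\]
If $p>1$, then also $|\int_0^r\fa|\ge|r|^p/N_0$ for $|r|\ge N_0$.
\end{assumption}

The condition on $\fa$ in \eqref{eq:w} holds for both choices of $w$ if $\fa\in BV_{\rm loc}$ or $\fa\in C^{1/2}_{\rm loc}$. For $w(r)=r$ it holds if $\fa$ is a multiple of $|r|^{(m-1)/2}$, $m>0$.

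In cases (B) and (C) we have, for $r$ in bounded sets,
\begin{equation}\label{eq:cons}
\|c(r)\|\le C|w(r)|^{1/2},\qquad\|b(r)\|\le C|w(r)|^{-1/2},\qquad\|c(r)\|\,\|b_r(r)\|\le C\Lambda^2(r).
\end{equation}
This is clear in case (B). In case (C), $\|c(r)\|\le C|\int_0^r\Lambda|=o(|r|^{1/2})$ as $r\to0$, and the second bound follows by integrating $\Lambda(r)/|r|$ and using the Cauchy--Schwarz inequality. For the third we replace $\Lambda(r)$, once and for all, by $\Lambda(r)+r^{-1}\int_0^r\Lambda$, which is in $L_{2,\rm loc}$ by Hardy's inequality. In case (C) we also see that $\|c(r)\|\|b(r)\|\to0$ as $r\to0$. Thus $q$ is locally absolutely continuous in $r$ on all of $\R$, and locally
\begin{equation}\label{eq:q}
\|q_r(r)\|\le C\Lambda^2(r),\qquad|q_r|\le C\Lambda|w|^{-1/2}.
\end{equation}
In case (A), $q=0$.

For a flux $Q(x,r)$ let
\[
L_Q\psi=\dv(Q_r\psi)-(\psi\dv Q)_r=Q_r\cdot\nabla\psi-\psi_r\dv Q .
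\]
We write $L^k=L_{\sigma^k}$, $L=(L^k)_k$ and
\[
\cL\psi=\fa^2\Delta\psi-L_G\psi+(F\psi)_r+\tfrac12L^kL^k\psi .
\]
Expanding the last term gives
\begin{equation}\label{eq:LL}
\begin{aligned}
L^kL^k\psi&=\dv\big(b^k(b^k\cdot\nabla\psi)-q\psi_r\big)+\big(|c|^2\psi_r-q\cdot\nabla\psi\big)_r\\
&=\dv\big(b^k(b^k\cdot\nabla\psi)\big)+L_q\psi-2(q\cdot\nabla\psi)_r+(|c|^2\psi_r)_r .
\end{aligned}
\end{equation}
Hence $|L\psi|\le C\Lambda$ and $|\cL\psi|\le C\Lambda^2$ for $\psi\in C^2_c(\overline D\times\R)$.

The boundary condition is expressed through the relatively open subsets
\[
U^\pm=(D\times\R)\cup\{(x,r)\in\partial D\times\R:\ \pm(r-g(x))>0\}
\]
of $\overline D\times\R$. Functions in $C^2_c(U^\pm)$ need not vanish on $\partial D\times\R$. If $f(t,x,r)\in[0,1]$ is non-increasing and right-continuous in $r$, we set
\[
f^+=f,\qquad f^-=f-1,\qquad\nu_t=-\partial_rf(t),\qquad V(t,R)=\int_D\big(f(t,x,R)+1-f(t,x,-R)\big)\dd x .
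\]
Here $\nu_t$ is a non-negative measure on $D\times\R$.

\begin{defn}\label{def}
A \emph{generalized solution} of \eqref{eq:main} is a predictable function $f$ as above, together with a random Radon measure $\mu\ge0$ on $[0,T]\times(U^+\cup U^-)$, such that the following hold for both signs.
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item For every $\psi\in C^2_c(U^\pm)$ and almost all $(\omega,t)$, with $f_{0-}=\one_{\xi>r}$,
\begin{equation}\label{eq:kin}
\la f^\pm_t,\psi\ra=\la f^\pm_{0-},\psi\ra+\int_0^t\la f^\pm,\cL\psi\ra\dd\tau-\int_0^t\la f^\pm,L^k\psi\ra\dd W^k-\int_{\{\tau\le t\}}\psi_r\,\dd\mu .
\end{equation}
\item Almost surely there is a Borel vector field $z(t,x,r)$ with $|z|^2\nu_t\,\dd t\le\mu$ such that, for almost all $t$,
\begin{equation}\label{eq:chain}
\int\psi z\,\dd\nu_t=-\la f_t^\pm,\fa\nabla\psi\ra,\qquad\psi\in C^1_c(U^\pm).
\end{equation}
\item Almost surely $\esssup_t\int_0^\infty V(t,R)\dd R<\infty$, and as $R\to\infty$,
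\[
R^{-1}\mu(R\le|r|\le2R)+R^{2p-1}\int_0^TV(t,R)\dd t\to0\quad\text{in probability}.
\]
\end{enumerate}
An \emph{entropy solution} is a continuous adapted $L_1(D)$-valued process $u$ with $u(0)=\xi$ such that $\one_{u>r}$ is a generalized solution for some $\mu$.
\end{defn}

For $f=\one_{u>r}$ and $\psi=\phi(x)\eta'(r)$, equation \eqref{eq:kin} is the entropy balance for $\eta(u)$, with its dissipation recorded by $\mu$. Identity \eqref{eq:chain} is the chain rule and the trace condition for $\int_0^u\fa$. When $\Phi=\sigma=0$, the test functions which do not vanish on $\partial D$ express the boundary condition of \cite{BLN79}.

The right-hand side of \eqref{eq:kin} is c\`adl\`ag and $0\le f\le1$. Testing with a countable dense family therefore shows that $f$ has a version $f_t$ which is c\`adl\`ag in the weak* topology of $L_\infty(D\times\R)$. We always use this version, put $f_T=f_{T-}$, and discard the part of $\mu$ at time $T$. Then \eqref{eq:kin} holds almost surely for all $t$, and both $f_t$ and $f_{t-}$ are non-increasing in $r$.

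\begin{thm}\label{thm:main}
Let Assumptions \ref{as:basic}--\ref{as:growth} hold, and let $\xi$ be an $\mathcal F_0$-measurable random element of $L_1(D)$.
\begin{enumerate}[label=(\roman*)]
\item Problem \eqref{eq:main} has a unique entropy solution $u$, and $\one_{u>r}$ is the only generalized solution.
\item If \eqref{eq:zero} holds and $\xi,g\ge0$, then $u\ge0$.
\item If $\tilde u$ is the entropy solution with initial datum $\tilde\xi$, and $\lambda=\esssup(F_r)_+$, then almost surely
\[
\|(u(t)-\tilde u(t))_+\|_{L_1(D)}\le e^{\lambda t}\|(\xi-\tilde\xi)_+\|_{L_1(D)}\qquad\text{for all }t\in[0,T].
\]
\end{enumerate}
\end{thm}

\begin{rem}
The hypotheses of \cite{DLW22} imply ours, with $g=0$, $p=1$ and case (B). The entropy solutions defined there also agree with ours. Indeed, consider the defect in their entropy inequality, with the parabolic dissipation omitted, for an entropy with $\eta'(0)=0$ and a test function $\varphi(t)\phi(x)$, $\phi\in C^\infty(\overline D)$. It is a positive trilinear form in $(\varphi,\phi,\eta'')$, so it is given by a measure $\mu$ dominating that dissipation. Linear entropies give equality when $\phi\in C_c^\infty(D)$. This yields (i), and their Sobolev condition yields (ii). Letting $\eta''\uparrow1$ with $\phi=1$ shows that $\mu$ is finite and that $\|u(t)\|_{L_2}$ is essentially bounded on $[0,T']$, almost surely, for each $T'<T$. So they are generalized solutions on $[0,T']$, and Theorem \ref{thm:main}(i) applies.
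\end{rem}

The next theorem shows that the square integrability of $b$ cannot be dropped.

\begin{thm}\label{thm:non}
Let $\partial D$ be smooth, $g=0$, and $\Phi,G,F$ as in Assumption \ref{as:basic}. Let $\sigma^k(x,r)=v^k(x)\varsigma(r)$, where $v\in C^\infty(\overline D;l^2)^d$ and $A=v^k\otimes v^k$ is positive definite on $\overline D$. Assume that either
\begin{enumerate}[label=(\alph*)]
\item $\varsigma(r)=r^\theta$ for $r>0$, with $0<\theta\le1/2$; or
\item $\dv v^k=0$ for all $k$, $\varsigma\in H^1_{\rm loc}(0,\infty)$, and $\int_0^1|\varsigma'|^2=\infty$.
\end{enumerate}
Let $u$ be a continuous adapted $L_1(D)$-valued process such that $f^+=\one_{u>r}$ satisfies \eqref{eq:kin} for all $\psi\in C^2_c(\overline D\times(0,\infty))$, with a random Radon measure $\mu\ge0$ on $[0,T]\times\overline D\times(0,\infty)$. Then almost surely $u(t)\le0$ for all $t\in[0,T]$. In particular, there is no entropy solution if $\mathbb P(\xi_+\ne0)>0$.
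\end{thm}

\begin{cor}
Let $D$ and $v$ be as in Theorem \ref{thm:non}, and let $g=0$.
\begin{enumerate}[label=(\roman*)]
\item Let $m>0$ and $0<\theta\le\max\{1,(m+1)/2\}$. Then \eqref{eq:model} has an entropy solution for every $\xi\in L_1(D)$ if and only if $\theta>1/2$. For $\theta=m/2$ the condition is $m>1$.
\item Let $\dv v^k=0$, let $\sigma^k=v^k\varsigma$ with $\varsigma\in C(\R)\cap H^1_{\rm loc}(\R\setminus\{0\})$, let $G=F=0$, and let $\Phi$ be any non-decreasing locally absolutely continuous function. Then \eqref{eq:main} has an entropy solution for every $\xi\in L_1(D)$ if and only if $\varsigma'\in L_2(-1,1)$.
\end{enumerate}
When these conditions hold, the solution is unique and the solution map is an almost sure $L_1$-contraction.
\end{cor}

\begin{proof}
For sufficiency, apply Theorem \ref{thm:main} with case (C) and $p=\max\{1,\theta\}$ in (i), and with case (A) and $p=1$ in (ii). Necessity is Theorem \ref{thm:non}, applied to $u$ or to $-u$.
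\end{proof}

\begin{rem}
We do not claim that Assumption \ref{as:reg} is necessary when $c\not\equiv0$. For instance, it excludes fast diffusion with $c(\cdot,0)\neq0$. Also, Theorem \ref{thm:main} does not contain all of \cite{Pop24}, which asks for less spatial regularity of the noise and treats the square root with positive boundary data.
\end{rem}

We finish the section with the cutoff at large levels and the proof of non-negativity. If $\psi$ depends only on $r$, then
\begin{equation}\label{eq:ronly}
\cL\psi=F_r\psi+\big(F+\dv G-\tfrac12\dv q\big)\psi'+\tfrac12(|c|^2\psi')_r,\qquad L\psi=-c\psi'.
\end{equation}
Let $f,\tilde f$ take values in $[0,1]$ and be non-increasing in $r$, and let $h=1-\tilde f$. The supremum and the total variation of $r\mapsto fh$ on $\{|r|>R\}$, integrated over $D$, are at most $(V+\tilde V)(t,R)$. By Assumption \ref{as:growth}, for $R\ge1$,
\begin{equation}\label{eq:tail}
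|\la fh,\cL\chi_R-F_r\chi_R\ra|\le CR^{2p-1}(V+\tilde V)(t,R),\qquad|\la fh,L\chi_R\ra|\le CR^p(V+\tilde V)(t,R).
\end{equation}
Note that $RV(t,R)\le\int_0^\infty V(t,R')\dd R'$. Under Definition \ref{def}(iii), the time integrals of the first expression and of the square of the second therefore tend to zero in probability as $R\to\infty$.

\begin{prop}\label{prop:pos}
Under the hypotheses of Theorem \ref{thm:main}(ii), every entropy solution is non-negative.
\end{prop}

\begin{proof}
Let $h=\one_{u\le r}$ and $\psi=\chi_R(r)\vartheta(-r/\beta)$, which lies in $C^2_c(U^-)$ because $g\ge0$. By \eqref{eq:kin},
\[
\la h_t,\psi\ra=\int_0^t\la h,\cL\psi\ra\dd\tau-\int_0^t\la h,L^k\psi\ra\dd W^k+\int_{\{\tau\le t\}}\psi'\dd\mu .
\]
On $[-2\beta,-\beta]$ we have $-C/\beta\le\psi'\le0$ and, by \eqref{eq:zero},
\[
F+\dv G\ge-o(1),\qquad\|c(r)\|\le C\int_{-2\beta}^0\Lambda=o(\beta^{1/2}),\qquad\int_{-2\beta}^{-\beta}|\dv q|\,\dd r=o(\beta).
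\]
So the terms containing $\psi'$ contribute at most $o(1)$ on this interval as $\beta\to0$. On $[-2R,-R]$ we use \eqref{eq:tail} with $f=\one_{r<0}$. Letting $\beta\to0$ and $R\to\infty$ gives $\|u_-(t)\|_{L_1}\le\lambda\int_0^t\|u_-\|_{L_1}\dd\tau$, so $u_-=0$.
\end{proof}

\section{Kato inequality and $L_1$-estimates}\label{sec:L1}

In this section Assumptions \ref{as:basic}--\ref{as:growth} hold, $(f,\mu)$ and $(\tilde f,\tilde\mu)$ are generalized solutions with initial data $\xi$ and $\tilde\xi$, and $h=1-\tilde f$. For entropy solutions, $\la fh,1\ra=\|(u-\tilde u)_+\|_{L_1}$. For $\psi\in C^2_c(\overline D\times\R)$ define
\[
\cK_t(\psi)=\la f_th_t,\psi\ra-\la f_{0-}h_{0-},\psi\ra-\int_0^t\la fh,\cL\psi\ra\dd\tau+\int_0^t\la fh,L^k\psi\ra\dd W^k .
\]
Let $\cK_{t-}(\psi)$ be the same expression with $f_{t-}h_{t-}$ in the first term, and put
\[
\cK^*(\psi)=\sup_{t\le T}\max\{\cK_t(\psi),\cK_{t-}(\psi)\} .
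\]
This is subadditive in $\psi$. Our aim is to bound $\cK^*(\chi_R)$. Doubling of variables bounds $\cK^*(\psi)$ when $\psi$ vanishes near the graph of $g$, and a separate argument deals with a neighbourhood of the graph.

\subsection*{Construction of the mollifiers}
Cover $\overline D$ by finitely many small balls $B$. For each of them there is a smooth probability density $\rho$, supported in the unit ball, such that
\begin{equation}\label{eq:shift}
x-\ve\supp\rho\subset D\qquad\text{for all }x\in\overline{B}\cap\overline D\text{ and all small }\ve .
\end{equation}
Fix such a ball and let $\rho_\ve=\ve^{-d}\rho((x-y)/\ve)$. Fix $M\ge1$, put $\delta=M\ve^2\le1/4$, and let $0<\iota<\delta$. The derivative $w'$ is the constant $0$ or $1$. For $j\in\{-1,0,1\}$ define
\[
K_j(r,s)=\int(1+\eta w')^j\,\kappa_\iota\big(r-s-\eta w(s)\big)\,\kappa_\delta(\eta)\,\dd\eta,\qquad K=K_0 .
\]
These kernels are smooth and non-negative, $\int K\dd r=1$, $\int K\dd s=1+O(\delta)$, and
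\begin{equation}\label{eq:K}
\partial_rK=-\partial_sK_{-1},\qquad\partial_sK=-\partial_rK_1,\qquad K^2\le K_{-1}K_1,\qquad|K_{\pm1}-K|\le2\delta K .
\end{equation}
For $\psi\in C^2_c((B\cap\overline D)\times\R)$ set
\[
\varrho(x,y,r)=\psi(x,r)\rho_\ve,\qquad\Psi=\varrho K .
\]
By \eqref{eq:shift}, these functions have compact support in $y\in D$.

A hat means that a coefficient is evaluated at $(y,s)$, or that an operator acts on $(y,s)$. We write
\[
\lla\Xi\rra=\int_{D^2\times\R^2}f(x,r)h(y,s)\,\Xi(x,y,r,s).
\]
For a deterministic family $\Xi=\Xi_\ve$, the notation $\Xi\lto\varphi$ means the following. Over all measurable $f,h:D\times\R\to[0,1]$ which are monotone in the second variable, $\lla\Xi\rra$ is bounded uniformly in $f$, $h$ and small $\ve$; and for each such pair, $\lla\Xi\rra\to\la fh,\varphi\ra$ as $\ve\to0$. The next lemma is proved in Section \ref{sec:aux}.

\begin{lem}\label{lem:comm}
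There is a deterministic choice of $\iota=\iota(\ve)$ for which $\Psi\lto\psi$, $(L+\hat L)\Psi\lto L\psi$ in $l^2$, and
\[
\big(\cL+\hat\cL+L^k\hat L^k+2\fa\hat\fa\,\nabla_x\cdot\nabla_y\big)\Psi=\Xi+\Xi',
\]
where $\Xi\lto\cL\psi$ and $|\lla\Xi'\rra|\le C_0/M$ for small $\ve$. The constant $C_0$ does not depend on $M$, $f$ or $h$.
\end{lem}

\subsection{Kato inequality}

\begin{lem}\label{lem:kato}
Let $\psi\ge0$. Almost surely,
\begin{align*}
\cK^*(\psi)&\le\int(\psi_r)_-\dd\mu+\int_{\{x\in D\}}(\psi_r)_+\dd\tilde\mu&&\text{if }\psi\in C^2_c(U^+),\\
\cK^*(\psi)&\le\int_{\{x\in D\}}(\psi_r)_-\dd\mu+\int(\psi_r)_+\dd\tilde\mu&&\text{if }\psi\in C^2_c(U^-).
\end{align*}
\end{lem}

The restriction to $x\in D$ matters, since $\mu$ and $\tilde\mu$ may charge the boundary.

\begin{proof}
The second inequality follows from the first by the reflection $r\mapsto-r$ and an exchange of the two solutions. By a partition of unity in $x$, we may assume that $\psi\in C^2_c(U^+)$ is supported over one ball $B$.

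Apply It\^o's product rule to \eqref{eq:kin} for $f=f^+$ and for $h=-\tilde f^-$. Since $\Psi$ is a $C^2$-limit of finite sums of products supported in a fixed compact subset of $U^+\times(D\times\R)$, we obtain
\begin{equation}\label{eq:prod}
\lla\Psi\rra_t=\lla\Psi\rra_{0-}+\int_0^t\lla(\cL+\hat\cL+L^k\hat L^k)\Psi\rra\dd\tau-\int_0^t\lla(L^k+\hat L^k)\Psi\rra\dd W^k+J_t,
\end{equation}
where
\[
J_t=-\int_{\{\tau\le t\}}\Big(\iint h_{\tau-}\Psi_r\,\dd y\,\dd s\Big)\dd\mu+\int_{\{\tau\le t\}}\Big(\iint f_\tau\Psi_s\,\dd x\,\dd r\Big)\dd\tilde\mu .
\]
By \eqref{eq:K}, $\Psi_r=\varrho_rK-\partial_s(\varrho K_{-1})$ and $\Psi_s=\varrho_rK_1-\partial_r(\varrho K_1)$. We integrate the second terms by parts and use Definition \ref{def}(ii). As $h_{\tau-}=h_\tau$ for almost all $\tau$, this gives
\[
J_t\le J^\ve-\int_0^t\iint\varrho\,\big(K_{-1}|z|^2+K_1|\tilde z|^2\big)\dd\nu_\tau\dd\tilde\nu_\tau\dd\tau,
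\]
with
\[
J^\ve=\int\Big(\iint(\varrho_r)_-K\,\dd y\,\dd s\Big)\dd\mu+\int\Big(\iint(\varrho_r)_+K_1\,\dd x\,\dd r\Big)\dd\tilde\mu .
\]
Now $K_{-1}|z|^2+K_1|\tilde z|^2\ge2Kz\cdot\tilde z$ by \eqref{eq:K}. Two applications of \eqref{eq:chain} give
\[
-2\iint\Psi\,z\cdot\tilde z\,\dd\nu_\tau\dd\tilde\nu_\tau=2\lla\fa\hat\fa\,\nabla_x\cdot\nabla_y\Psi\rra .
\]
Thus the drift in \eqref{eq:prod} is completed to the operator of Lemma \ref{lem:comm}.

In $J^\ve$, the integrand of $\mu$ is $(1+O(\delta))(\psi_r)_-$. The integrand of $\tilde\mu$ is bounded, is supported in a fixed compact subset of $U^+$, vanishes for $y\in\partial D$ by \eqref{eq:shift}, and has upper limit at most $(\psi_r)_+(y,s)$. Hence $\limsup J^\ve$ is at most the asserted bound.

Let $\ve\to0$ in the resulting inequality, and in the one for left limits. By Lemma \ref{lem:comm} and dominated convergence, the stochastic integrals converge in $L_2(\Omega;C[0,T])$, hence uniformly in $t$ almost surely along a subsequence. We obtain the claim with an additional term $C_0T/M$. Finally let $M\to\infty$.
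\end{proof}

\subsection{$L_1$-estimates}
Let $\sd(x)=\operatorname{dist}(x,\partial D)$ and $D_\gamma=\{x\in D:\sd(x)<\gamma\}$. For small $\gamma$ we have $\sd\in C^2(\overline{D_{2\gamma}})$ and $|D_\gamma|\le C\gamma$. Put
\[
\alpha(x,r)=\fa^2+\tfrac12|b\cdot\nabla\sd|^2\le C\Lambda^2 .
\]
For $C^2$ functions $\zeta(x,r)$ and $\phi$, near $\partial D$,
\begin{equation}\label{eq:leib}
\begin{aligned}
\cL\big(\zeta\phi(\sd)\big)&=\phi''\alpha\zeta+\phi'\big(\zeta\,(\cL\sd-F_r\sd)+2\fa^2\nabla\zeta\cdot\nabla\sd+(L^k\zeta)\,b^k\cdot\nabla\sd\big)+\phi\,\cL\zeta,\\
L\big(\zeta\phi(\sd)\big)&=\phi'\zeta\,b\cdot\nabla\sd+\phi\,L\zeta .
\end{aligned}
\end{equation}
For bounded $r$ we have $|\cL\sd-F_r\sd|\le C\Lambda^2$, and the other two terms in the bracket are bounded by $C_\zeta\Lambda\sqrt\alpha$.

For $\beta\in(0,1)$ choose $g_\beta\in C^\infty(\overline D)$ with $|g_\beta-g|<\beta$ on $\partial D$ and $|g_\beta|\le R_0-2$. Define
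\[
\zeta^\pm=\vartheta\big(\pm(r-g_\beta)/\beta\big),\qquad\zeta^0=1-\zeta^+-\zeta^-,\qquad\varpi(\beta)=\sup_{|a|\le R_0}\int_{a-2\beta}^{a+2\beta}\Lambda^2 .
\]
Then $\supp\zeta^\pm\subset U^\pm$, $\supp\zeta^0\subset\{|r-g_\beta|\le2\beta\}$, and $\varpi(\beta)\to0$ as $\beta\to0$.

The next lemma says that $fh$ has zero trace at those levels where the diffusion or the normal component of the noise is active.

\begin{lem}\label{lem:trace}
As $\gamma\to0$,
\[
\cT(\gamma):=\frac1\gamma\int_0^T\int_{D_\gamma}\int_{-R_0}^{R_0}\alpha fh\,\dd r\,\dd x\,\dd t\to0\quad\text{in probability}.
\]
\end{lem}

\begin{proof}
Fix $\beta$ and let $\phi(a)=\gamma(2-a/\gamma)_+^3$ for $a\ge0$. Then $0\le\phi\le8\gamma$, $|\phi'|\le12\cdot\one_{[0,2\gamma]}$ and $\phi''\ge6\gamma^{-1}\one_{[0,\gamma]}$. Use $\chi_{R_0}\zeta^+\phi(\sd)$ in \eqref{eq:kin} for $f^+$. By \eqref{eq:leib}, every term except the one containing $\phi''$ tends to zero in probability, so that one does too. Hence the claim holds with $f\zeta^+$ in place of $fh$. In the same way it holds with $h\zeta^-$. Since $fh\le f\zeta^++h\zeta^-+\zeta^0$, and $\zeta^0$ contributes at most $C\varpi(\beta)$, the lemma follows on letting $\beta\to0$.
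\end{proof}

\begin{thm}\label{thm:L1}
Almost surely, for all $t\in[0,T]$,
\[
\max\big\{\la f_th_t,1\ra,\la f_{t-}h_{t-},1\ra\big\}\le e^{\lambda t}\|(\xi-\tilde\xi)_+\|_{L_1(D)} .
\]
\end{thm}

\begin{proof}
For $0<\gamma'<\gamma/2$ choose a non-increasing $\phi\in C^2[0,\infty)$, equal to $1$ near $0$ and to $0$ on $[\gamma,\infty)$, with
\[
|\phi'|\le\frac C\gamma,\qquad\phi''\ge-\frac{C}{\gamma\gamma'}\one_{[0,\gamma']} .
\]
It suffices to let $-\phi'$ increase on $[\gamma'/2,\gamma']$ and decrease afterwards. For $R\ge R_0$,
\[
\chi_R=\chi_R\big(1-\phi(\sd)\big)+\chi_R\zeta^+\phi(\sd)+\chi_R\zeta^-\phi(\sd)+\zeta^0\phi(\sd).
\]
Lemma \ref{lem:kato} applies to the first three summands and gives
\begin{equation}\label{eq:split}
\cK^*(\chi_R)\le3\int|\chi_R'|\,\dd(\mu+\tilde\mu)+\int_{\{x\in D_\gamma\}}\big(|\zeta_r^+|+|\zeta_r^-|\big)\dd(\mu+\tilde\mu)+\cK^*\big(\zeta^0\phi(\sd)\big).
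\end{equation}
The functions $\zeta_r^\pm$ have compact support in $U^\pm$, and $D_\gamma\downarrow\emptyset$. So the middle term tends to zero as $\gamma\to0$, for fixed $\beta$.

We estimate the last term from the definition of $\cK_t$, using \eqref{eq:leib}. The part containing $\phi''$ is
\[
-\int_0^t\la fh,\phi''\alpha\zeta^0\ra\dd\tau\le C\gamma^{-1}\cT(\gamma').
\]
The part containing $\phi'\zeta^0$ is at most $C\varpi(\beta)$, with $C$ independent of $\beta$. The other drift terms containing $\phi'$ are at most $C_\beta\cT(\gamma)^{1/2}$ by the Cauchy--Schwarz inequality. The drift term containing $\phi$ and the two endpoint terms are at most $C_\beta\gamma$. Therefore
\[
\cK^*\big(\zeta^0\phi(\sd)\big)\le C\gamma^{-1}\cT(\gamma')+C\varpi(\beta)+C_\beta\big(\gamma+\cT(\gamma)^{1/2}\big)+\sup_t|\mathcal M_t|,
\]
where $\mathcal M$ is a continuous martingale with quadratic variation at most $C_\beta(\gamma^2+\cT(\gamma))$. Let $\gamma'\to0$, then $\gamma\to0$, then $\beta\to0$, with limits in probability. By Lemma \ref{lem:trace} and \eqref{eq:split},
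\[
\cK^*(\chi_R)\le3\int|\chi_R'|\,\dd(\mu+\tilde\mu)\qquad\text{almost surely}.
\]
Now let $R\to\infty$, using \eqref{eq:tail} and Definition \ref{def}(iii). Almost surely, for all $t$, both $\la f_th_t,1\ra$ and $\la f_{t-}h_{t-},1\ra$ are at most
\[
\|(\xi-\tilde\xi)_+\|_{L_1}+\lambda\int_0^t\la fh,1\ra\dd\tau .
\]
The integrand is essentially bounded by (iii), and Gronwall's lemma concludes the proof.
\end{proof}

\section{Approximation}\label{sec:app}

We may assume that $\|\xi\|_{L_1}$ has finite moments of all orders. Otherwise we multiply $\mathbb P$ by a density proportional to $\exp(-\|\xi\|_{L_1})$. This density is positive and $\mathcal F_0$-measurable, so the $W^k$ remain independent Brownian motions and Definition \ref{def} is unaffected.

Let $T_nr=(-n)\vee(r\wedge n)$. With convolutions in $r$, set
\[
\sigma_n=\kappa_{1/n}*\sigma(x,T_n\cdot),\quad G_n=\kappa_{1/n}*G(x,T_n\cdot),\quad\fa_n=\tfrac1n+\kappa_{1/n}*(\fa\one_{[-n,n]}),\quad\xi_n=T_n\xi .
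\]
Choose $g_n\in C^\infty(\overline D)$ with $|g_n|\le R_0-1$ and $g_n\to g$ uniformly on $\partial D$, and keep $F$. We call the resulting problem $\Pi_n$ and give the index $n$ to all associated objects. It satisfies Assumptions \ref{as:basic}--\ref{as:growth} with case (B) and $p=1$.

Locally in $r$, we have $\fa_n\to\fa$ in $L_2$, $b_n\to b$ in $L_2(\dd r;C^1(\overline D))$, and $\|c_n(r)-c(r)\|\to0$ uniformly. It follows that $\dv q_n\to\dv q$ in $L_{1,\rm loc}(\dd r;L_\infty(D))$. Moreover,
\begin{equation}\label{eq:conv}
\cL_n\psi\to\cL\psi\quad\text{and}\quad L_n\psi\to L\psi\quad\text{in }L_1(D\times\R),\qquad\psi\in C_c^2(\overline D\times\R).
\end{equation}
The only term in \eqref{eq:conv} that needs an argument is $c^k_n\partial_rb^k_n$ near $r=0$ in case (C). Let $\Lambda^*\in L_2$ be the maximal function of $\Lambda\one_{[-4,4]}$. For $|r|\le1$ and large $n$,
\[
|c_n|\le C(|r|+n^{-1})\Lambda^*(r),\qquad|\partial_rb_n|\le C(|r|+n^{-1})^{-1}\Lambda^*(r).
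\]
For the second bound one differentiates the kernel if $|r|\le2/n$, and uses \eqref{eq:w} otherwise. So the product is dominated by $C(\Lambda^*)^2$, which proves \eqref{eq:conv}.

\begin{prop}\label{prop:visc}
Problem $\Pi_n$ has a variational solution: a continuous adapted $L_2(D)$-valued process $u_n$ with $u_n(0)=\xi_n$ and $u_n-g_n\in L_2(\Omega\times[0,T];H_0^1(D))$ which satisfies \eqref{eq:ito} in $H^{-1}(D)$. Every variational solution is an entropy solution of $\Pi_n$, with $z_n=\fa_n(u_n)\nabla u_n$ and $\mu_n=|z_n|^2\delta_{u_n}(\dd r)\dd x\,\dd t$.
\end{prop}

\begin{proof}
We omit the index $n$ and begin with the second assertion. Let $\psi\in C^2(\overline D\times\R)$ have bounded derivatives and vanish on the graph of $g|_{\partial D}$. Then $\psi(\cdot,u)\in H_0^1$, and It\^o's formula \cite[Section 3]{Kry13} gives
\begin{equation}\label{eq:itoformula}
\begin{aligned}
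\dd\int_D\int_0^u\psi\,\dd r\,\dd x={}&\int_D\Big(-\fa^2\nabla u\cdot\nabla\psi-\psi_r\fa^2|\nabla u|^2-\tfrac12N^kL^k\psi+\psi\,(\nabla\cdot G+F)\Big)\dd x\,\dd t\\
&+\int_D\psi N^k\dd x\,\dd W^k,
\end{aligned}
\end{equation}
with everything evaluated at $r=u$. Here we used $(\nabla\psi+\psi_r\nabla u)\cdot b^k-\psi_rN^k=L^k\psi$. If $Y$ is a Lipschitz vector field with compact support in $U^\pm$, then $\int_{\mp\infty}^uY\dd r$ has zero trace, so
\[
\int_DY(x,u)\cdot\nabla u\,\dd x=-\la f^\pm,\dv Y\ra .
\]
In particular $\int_D\varphi(x,u)N^k\dd x=-\la f^\pm,L^k\varphi\ra$ for Lipschitz $\varphi$ with such a support. Taking $\varphi=\psi$ and $\varphi=L^k\psi$, and treating the terms with $\fa$ and $G$ in the same way, turns \eqref{eq:itoformula} into \eqref{eq:kin}. The same identity gives \eqref{eq:chain}. Property (iii) holds with $p=1$ because $\mu$ is finite.

For existence we use Galerkin approximations, as in \cite{DG20}. Write the equation for $X=u-g$ as $\dd X=\mathcal A(X)\dd t+N^k\dd W^k$. The coefficients $\fa,b,c,G_r,\dv G$ are bounded and $\fa\ge1/n$. Also $|N|^2-N^kb^k\cdot\nabla X=N^k(b^k\cdot\nabla g+c^k)$. Hence, with $C$ depending on $n$,
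\begin{gather*}
2(\mathcal A(X),X)+\|N\|_{L_2}^2\le-n^{-2}\|\nabla X\|_{L_2}^2+C(1+\|X\|_{L_2}^2),\\
\|\mathcal A(X)\|_{H^{-1}}+\|N\|_{L_2}\le C(1+\|X\|_{H^1}).
\end{gather*}
The Galerkin solutions in the Dirichlet eigenbasis are therefore bounded in mean square in $L_\infty(0,T;L_2)$, $L_2(0,T;H_0^1)$ and $W^{1/3,2}(0,T;H^{-1})$. Their laws are tight in $L_2((0,T)\times D)$ by \cite[Section 2]{FGa95}.

Given two subsequences, Skorokhod's theorem yields, along further subsequences and on another stochastic basis, two limits with the same initial datum and the same Brownian motions. The convergence is strong in $L_2((0,T)\times D)$ and weak for the gradients. The drift is affine in $\nabla u$, with bounded leading coefficients which are continuous in $u$. For $\phi\in H_0^1$, integration by parts shows that $\int_DN\phi\,\dd x$ is a Lipschitz function of $u\in L_2$. So both limits are variational solutions. By the first part of the proof and Theorem \ref{thm:L1}, they coincide. A sequence in a Polish space converges in probability if every pair of subsequences has a joint limit law on the diagonal \cite[Lemma 1.1]{GK96}. Hence the Galerkin solutions converge on the original space, and their limit is a variational solution for the same reasons.
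\end{proof}

Let $V_n(t,R)=|\{x:|u_n(t,x)|>R\}|$ and $S_n=\sup_t\|u_n(t)\|_{L_1}$.

\begin{prop}\label{prop:apriori}
The quantities
\begin{gather*}
\Upsilon(R)=\limsup_nR^{2p-1}\E\int_0^TV_n(t,R)\dd t,\\
\Sigma(R)=\limsup_n\E\Big[\sup_t\|(|u_n(t)|-4R)_+\|_{L_1}+R^{-1}\mu_n(2R\le|r|\le4R)\Big]
\end{gather*}
are finite for $R\ge R_0$ and tend to zero as $R\to\infty$. Moreover, $\sup_n\E\mu_n([0,T]\times O)<\infty$ for every compact $O\subset U^+\cup U^-$.
\end{prop}

\begin{proof}
For $R\ge R_0$ choose a smooth even $\eta$, vanishing on $[-R,R]$, with
\[
\one_{2R\le|r|\le4R}\le R\eta''\le\one_{R\le|r|\le5R}.
\]
Then $(|r|-4R)_+\le\eta\le4(|r|-R)_+$. By \eqref{eq:itoformula} with $\psi=\eta'$ and an integration by parts,
\begin{align*}
\int_D\eta(u_n(t))\dd x&+\int_{\{\tau\le t\}}\eta''\dd\mu_n=\int_D\eta(\xi_n)\dd x+\int_0^t\int_D\int_0^{u_n}c_n^k\eta''\dd r\,\dd x\,\dd W^k\\
&+\int_0^t\int_D\Big(\big(F\eta'+\tfrac12|c_n|^2\eta''\big)(x,u_n)+\int_0^{u_n}\dv\big(G_n-\tfrac12q_n\big)\eta''\dd r\Big)\dd x\,\dd\tau .
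\end{align*}
For $n$ large, depending on $R$, the drift is at most $C\int_D\eta(u_n)\dd x+CR^{2p-1}V_n$, and the stochastic integrand has norm at most $CR^pV_n$. Here $C$ is independent of $n$ and $R$.

Take first $R=R_0$ and use $V_n\le|D|$. The Gronwall and Burkholder--Davis--Gundy inequalities give $\limsup_n\E S_n^j<\infty$ for every $j$. For general $R$ we use $RV_n\le S_n$, and the same inequalities give
\begin{equation}\label{eq:Sigma}
\Sigma(R)\le C\big(\E\|(|\xi|-R)_+\|_{L_1}+\Upsilon(R)+\Upsilon(R)^{1/2}\big).
\end{equation}
Clearly $\Upsilon(R)<\infty$, so for the first assertion it remains to show that $\Upsilon(R)\to0$.

Suppose $p=1$. Let $y_R(t)=\limsup_n\E\|(|u_n(t)|-R)_+\|_{L_1}$, which is bounded and non-increasing in $R$. Since $RV_n\le2\|(|u_n|-R/2)_+\|_{L_1}$, taking expectations above gives
\[
y_{4R}(t)\le C\E\|(|\xi|-R)_+\|_{L_1}+C\int_0^ty_{R/2}\,\dd\tau .
\]
By Gronwall's lemma $\lim_Ry_R=0$, and so $\Upsilon(R)\le2\int_0^Ty_{R/2}\,\dd t\to0$.

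Suppose $p>1$. Put $R_j=2^jR_0$ and $\epsilon=1/(d+1)$. The function $\int_0^{u_n}\fa_n\one_{R_1\le|r|\le R_j}\dd r$ lies in $H_0^1$. For large $j$ and $n\ge n(j)$, its modulus is at least $R_j^p/C$ where $|u_n|>R_j$. The embedding $H_0^1\subset L_{2/(1-\epsilon)}$ gives
\[
R_j^{2p}\int_0^TV_n(t,R_j)^{1-\epsilon}\dd t\le C\mu_n(R_1\le|r|\le R_j).
\]
On $\{S_n\le R_j^{1/2}\}$ we have $V_n(t,R_j)\le R_j^{-1/2}$, and the complementary event has probability at most $CR_j^{-2p}$. By \eqref{eq:Sigma}, for large $j$,
\[
\Upsilon(R_j)\le CR_j^{-1-\epsilon/2}\sum_{i\le j-2}R_i\Sigma(R_i)+CR_j^{-1}\le CR_j^{-\epsilon/2}\Big(1+\max_{i<j}\Upsilon(R_i)\Big).
\]
Thus $\Upsilon(R_j)$ is bounded, and then it tends to zero. Finally, $\Upsilon(R)\le2^{2p-1}\Upsilon(R_j)$ for $R_j\le R\le R_{j+1}$.

For the last assertion let $0\le\varphi\in C^2_c(U^+)$, and take $R$ so large that $\chi_R=1$ on its support. Then $\psi=\chi_R\int_{-\infty}^r\varphi$ belongs to $C_c^2(U_n^+)$ for large $n$, and $\psi_r\ge\varphi-C|\chi_R'|$. Taking expectations in \eqref{eq:kin} and using \eqref{eq:conv} and \eqref{eq:Sigma}, we bound $\E\int\varphi\,\dd\mu_n$ uniformly in $n$. The set $U^-$ is treated symmetrically.
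\end{proof}

\section{Existence, uniqueness and non-existence}\label{sec:ex}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Uniqueness and (iii) follow from Theorem \ref{thm:L1}, and (ii) is Proposition \ref{prop:pos}. It remains to prove existence.

\emph{Step 1: a generalized solution.} By Koml\'os' theorem \cite{Kom67}, a bounded sequence in $L_1$ of a finite measure has a subsequence all of whose subsequences converge almost everywhere, in the Ces\`aro sense, to the same integrable limit. We apply it to $f_n=\one_{u_n>r}$, with an integrable weight in $r$, and to $\int\varphi\,\dd\mu_n$ for $\varphi$ in a countable dense subset of $C_c([0,T]\times(U^+\cup U^-))$. The required bounds are in Proposition \ref{prop:apriori}. Along a diagonal subsequence, the Ces\`aro means of $f_n$ converge almost everywhere to a predictable $f$, non-increasing in $r$. Those of $\mu_n$ converge vaguely, almost surely, to a Radon measure $\mu$.

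Each $\psi\in C_c^2(U^\pm)$ belongs to $C_c^2(U_n^\pm)$ for large $n$. By \eqref{eq:conv}, the pair $(f_n,\mu_n)$ satisfies \eqref{eq:kin} with the limiting coefficients and data, up to an error tending to zero in $L_2(\Omega;C[0,T])$. The equation is linear, so the same is true of the Ces\`aro means. Integrating against continuous functions of $t$ and passing to the limit gives (i) of Definition \ref{def}.

For (ii), let $0\le\varphi\in C_c^1((0,T)\times U^\pm)$ and let $Y(t,x,r)$ be a $C^1$ vector field. From \eqref{eq:chain} for $\Pi_n$ and $2Y\cdot z_n\le|z_n|^2+|Y|^2$,
\[
-2\int_0^T\la f_n^\pm,\fa_n\dv(\varphi Y)\ra\dd t\le\int\varphi\,\dd\mu_n+\int_0^T\la f_n^\pm,(\varphi|Y|^2)_r\ra\dd t .
\]
This is again linear in $(f_n,\mu_n)$, so it passes to the limit, simultaneously for all $\varphi$ and $Y$. Optimizing over multiples of $Y$ gives
\[
\Big|\int_0^T\la f^\pm,\fa\dv(\varphi Y)\ra\dd t\Big|^2\le\int\varphi\,\dd\mu\,\int_0^T\!\!\int\varphi|Y|^2\dd\nu_t\dd t .
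\]
By the Riesz theorem in $L_2(\varphi\,\nu_t\dd t)$, there is a field $z$ with
\[
-\int_0^T\la f^\pm,\fa\dv(\varphi Y)\ra\dd t=\int_0^T\!\!\int\varphi\,Y\cdot z\,\dd\nu_t\dd t,\qquad\int_0^T\!\!\int\varphi|z|^2\dd\nu_t\dd t\le\int\varphi\,\dd\mu .
\]
In $(0,T)\times D\times\R$ the measure $z\nu_t\dd t$ equals the distribution $\fa\nabla f$ on $\{\varphi>0\}$. So $z$ depends neither on $\varphi$ nor on the sign, and (ii) follows.

Proposition \ref{prop:apriori} and Fatou's lemma give (iii), and also
\begin{equation}\label{eq:ui}
\lim_{R\to\infty}\esssup_t\int_R^\infty V(t,R')\dd R'=0\qquad\text{almost surely}.
\end{equation}
By weak* lower semicontinuity, the same bound on the tails holds for every $f_t$ and $f_{t-}$.

\emph{Step 2: reduction and continuity.} Apply Theorem \ref{thm:L1} with $\tilde f=f$. Almost surely, $f_t(1-f_t)=f_{t-}(1-f_{t-})=0$ for all $t$. By monotonicity and \eqref{eq:ui},
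\[
f_t=\one_{u(t)>r},\qquad f_{t-}=\one_{u(t-)>r}
\]
for some $u(t),u(t-)\in L_1(D)$, with $u(0-)=\xi$. For $\phi\in C_c^2(D)$, \eqref{eq:kin} gives
\[
|\la f_t-f_{t-},\phi\chi_R\ra|\le CR^{-1}\mu(R\le|r|\le2R)\qquad\text{for all }t .
\]
The right-hand side tends to zero almost surely along a sequence $R\to\infty$. Taking countably many $\phi$, we find $u(t)=u(t-)$ for all $t$, and in particular $u(0)=\xi$. So $f_t$ is weak* continuous. Weak* convergence of indicator functions to an indicator function is strong in $L_{1,\rm loc}$. With \eqref{eq:ui}, this shows that $u$ is continuous in $L_1(D)$.
\end{proof}

The mechanism behind Theorem \ref{thm:non} is that the It\^o correction is a very fast diffusion; for the square root it is logarithmic. For deterministic diffusions of this kind, non-existence with zero boundary values goes back to V\'azquez \cite{Vaz92}. We test with a supersolution, as is done in \cite{DGT20,PW25}. The dissipative sign of the logarithmic term was noticed in \cite{PW25}, where that term is then discarded.

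\begin{proof}[Proof of Theorem \ref{thm:non}]
Let $H=v^k\dv v^k$, so that $q=\varsigma\varsigma'H$. Put $a=(1-2\theta)/\theta$ in case (a) and $a=0$ in case (b). The operator $\dv(A\nabla\cdot)+aH\cdot\nabla$ satisfies the maximum principle. By the Fredholm alternative, duality and elliptic regularity \cite[Chapter 8]{GT01}, the adjoint problem
\[
\dv(A\nabla\phi-aH\phi)=-1\quad\text{in }D,\qquad\phi=0\quad\text{on }\partial D
\]
has a solution $0\le\phi\in C^\infty(\overline D)$. Fix $R\ge1$ and, for small $\beta$, set
\[
j_\beta(r)=\vartheta(r/\beta)\chi_R(r),\qquad\psi=\phi j_\beta,\qquad I_\beta=\int|\varsigma'|^2j_\beta\,\dd r .
\]
In both cases $I_\beta\to\infty$ as $\beta\to0$.

Insert $\psi$ in \eqref{eq:kin}. The endpoint terms and the terms containing $\fa$, $G$ and $F$ are bounded uniformly in $\beta$. The stochastic integrand is bounded by $C(1+I_\beta^{1/2})$. Also, $\int\psi_r\dd\mu\ge-C\mu(R\le r\le2R)$. Consequently, along a sequence $\beta\to0$, almost surely
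\begin{equation}\label{eq:lower}
\liminf I_\beta^{-1}\int_0^T\la f,L^kL^k\psi\ra\dd t\ge0 .
\end{equation}
On the other hand, by \eqref{eq:LL},
\[
\la f,L^kL^k\psi\ra=\big\la f,|\varsigma'|^2j_\beta\dv(A\nabla\phi)-\varsigma\varsigma'j_\beta'\dv(H\phi)\big\ra+\int_D\big(|c|^2\psi_r-q\cdot\nabla\psi\big)(x,u)\,\dd x .
\]
The probability measures $I_\beta^{-1}|\varsigma'|^2j_\beta\dd r$ concentrate at $0+$, so $I_\beta^{-1}\int f|\varsigma'|^2j_\beta\dd r\to\one_{u>0}$ boundedly. In case (b) the other terms vanish.

In case (a), $I_\beta\ge\beta^{2\theta-1}/C$. The last integrand is bounded by $C\beta^{2\theta-1}$, and for fixed $(t,x)$ it is independent of $\beta$ once $\beta$ is small. By dominated convergence its contribution is $o(I_\beta)$. Moreover, $I_\beta^{-1}\int f\varsigma\varsigma'j_\beta'\dd r\to a\one_{u>0}$ boundedly. For $\theta=1/2$ this holds because the integral is bounded. For $\theta<1/2$ it follows from the identity $\int\varsigma\varsigma'j_\beta'\dd r=aI_\beta$, obtained by integrating by parts.

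The limit in \eqref{eq:lower} is therefore
\[
\int_0^T\int_{\{u>0\}}\dv(A\nabla\phi-aH\phi)\,\dd x\,\dd t=-|\{(t,x):u>0\}| .
\]
So $u\le0$ almost everywhere, and by continuity $u(t)\le0$ for all $t$.
\end{proof}

\begin{rem}\label{rem:popat}
This proof uses only test functions $\phi(x)j_\beta(r)$ with $\phi=0$ on $\partial D$, the sign of $\mu$, and the finiteness of $\mu(R\le r\le2R)$ for one $R$. It therefore also applies to the stochastic kinetic solutions of \cite{Pop24} with zero boundary datum. To see this, approximate $\phi$ from below in $H_0^1$ by compactly supported functions in the kinetic equation of that paper, and then integrate by parts using its trace condition. The introductions of \cite{Pop24,PW25} list both the square root and the zero boundary datum among the admissible cases. Theorem \ref{thm:non} shows that the two cannot be combined when $\xi\neq0$ and the noise is smooth and non-degenerate on $\overline D$, for instance spatially constant. It says nothing about positive boundary data.
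\end{rem}

\section{Some auxiliary estimates}\label{sec:aux}

It remains to prove Lemma \ref{lem:comm}. The cancellation between the It\^o correction and the cross-variation is the one used in \cite{DG20,DLW22}. Those papers estimate the terms of order one by a multiple of the $L_1$-distance. We compute their limits instead, in the manner of the commutator lemma of DiPerna and Lions \cite{DL89}. We never integrate by parts in $x$, so $\psi$ need not vanish on $\partial D$.

\begin{proof}[Proof of Lemma \ref{lem:comm}]
All integrands below are supported where $|x-y|\le\ve$ and $r,s$ lie in a fixed bounded interval. Constants other than $C_0$ may depend on $M$, and $o(1)$ is uniform in $x,y,r,s$ as $\ve\to0$. We shall impose finitely many upper bounds on $\iota$, each deterministic.

Put $\ell(s)=\delta|w(s)|+\iota$. From the definition of $K$, and from the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:ell}
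K(r,s)\le\frac{C_0}{\ell(s)}\one_{|r-s|\le\ell(s)},\qquad\int_{s-\ell(s)}^{s+\ell(s)}\Lambda=o(1)\,\ell(s)^{1/2}.
\end{equation}
In cases (B) and (C) call $s$ \emph{regular} if $\delta|w(s)|\ge\iota$. For regular $s$, $\ell(s)$ is comparable to $\ve^2|w(s)|$, and $|w(r)|$ is comparable to $|w(s)|$ on the support of $K$. Other values of $s$ occur only in case (C), and for them $|r|,|s|\le2\iota/\delta$ on the support of $K$.

\emph{Step 1: three rules.} They hold for real-valued and for $l^2$-valued functions.

(R1) \emph{Suppose that $|\Xi|\le\ve^{-d}k_\ve(r,s)$ with $k_\ve$ bounded in $L_1(\R^2)$, and that $\int\Xi\,\dd y=K\varphi(x,r)$ with $\varphi\in L_1$. Then $\Xi\lto\varphi$.}

By monotonicity, $\|h(\cdot,s)-h(\cdot,s')\|_{L_1}=|\int_Dh(\cdot,s)-\int_Dh(\cdot,s')|$. So the family $\{h(\cdot,s)\}_s$ is precompact in $L_1(D)$, and translations are uniformly continuous on it. Replacing $h(y,s)$ by $h(x,s)$ in $\lla\Xi\rra$ therefore produces an error tending to zero. What is left is $\iint f\varphi\,(\int Kh(x,s)\dd s)\,\dd x\,\dd r$. This tends to $\la fh,\varphi\ra$, because $h(x,\cdot)$ is continuous almost everywhere.

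(R2) \emph{Call $\Theta$ $r$-small if $\iint\sup_r\int|\Theta|\,\dd s\,\dd x\,\dd y\to0$. If such a $\Theta$ is absolutely continuous in $r$ with integrable derivative, then $\Theta\lto0$ and $\partial_r\Theta\lto0$. The same holds with $r$ and $s$ exchanged.}

This follows by integration by parts, since $f(x,\cdot)$ and $h(y,\cdot)$ have total variation at most one.

(R3) \emph{Suppose that $\pi(x,y,r)$ is absolutely continuous and compactly supported in $r$, that $|\pi_r|\le C\ve^{-d}\Lambda^2(r)$, and that $\int\pi\,\dd y=\varphi(x,r)$. Then $\partial_r(\pi K)+\partial_s(\pi K)\lto\varphi_r$.}

By \eqref{eq:K} the expression equals $\pi_rK+\partial_s(\pi(K-K_{-1}))$. Apply (R1) to the first term and (R2) to the second.

Rule (R1) gives $\Psi\lto\psi$. We also record a consequence of (R2) and (R3). Let $E(x,r)$ be bounded with $|E_r|\le C\Lambda^2$, let $\varphi\in\{\psi,\psi_r\}$, and let $j\in\{0,1\}$. Then
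\begin{equation}\label{eq:E}
\partial_r(E\varphi\rho_\ve K)+\partial_s(\hat E\varphi\rho_\ve K_j)\lto(E\varphi)_r .
\end{equation}
Indeed, $\sup_s\int|\hat EK_j-EK|\dd r\le o(1)+\sup_s|E(y,s)-E(x,s)|$. Translations are continuous in $L_1$ for functions of $x$ with values in the continuous functions on an interval. So $(\hat EK_j-EK)\varphi\rho_\ve$ is $s$-small, and (R3) applies to $\pi=E\varphi\rho_\ve$. In particular, $(F\Psi)_r+(\hat F\Psi)_s\lto(F\psi)_r$.

\emph{Step 2: first order terms.} We claim that
\begin{equation}\label{eq:first}
(L_Q+\hat L_Q)\Psi\lto L_Q\psi\qquad\text{for }Q\in\{\sigma,G,q\}.
\end{equation}
Each of these fluxes has bounded divergence and satisfies $\|Q_r(r)\|\le C\Lambda^2(r)$. Moreover,
\begin{equation}\label{eq:incr}
|Q(y,s)-Q(y,r)|=o(\ve)\qquad\text{on the support of }K .
\end{equation}
For $\sigma$ and $G$ this follows from \eqref{eq:ell}. For $q$ and regular $s$ it follows from \eqref{eq:q} and \eqref{eq:ell}. For the other $s$ it holds if $\iota$ is small enough, since $q$ is continuous in $r$ uniformly in $y$.

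With $E=\dv Q$ and $Y=\dv_y[(Q(y,s)-Q(y,r))\rho_\ve]$,
\[
(L_Q+\hat L_Q)\Psi=K\big[\dv_x(Q_r(x,r)\varrho)+\dv_y(Q_r(y,r)\varrho)\big]-\partial_r(E\Psi)-\partial_s(\hat E\Psi)+\psi K(Y_r+Y_s).
\]
The bracket is bounded by $C\ve^{-d}\Lambda^2(r)$, and its $y$-integral is $\dv(Q_r\psi)$. So (R1) and \eqref{eq:E} show that the first three terms together tend to $L_Q\psi$. By \eqref{eq:K}, the last one is
\[
\partial_s(\psi KY)+\partial_r(\psi K_1Y)-\psi_rK_1Y+\psi(K-K_1)Y_r .
\]
By \eqref{eq:incr}, $|Y|=o(\ve^{-d})$, so (R2) applies to the first three of these terms. The fourth has $L_1$-norm at most $C\delta/\ve\to0$. This proves \eqref{eq:first}.

\emph{Step 3: decomposition of the second order terms.} By \eqref{eq:LL},
\[
(L^kL^k+2L^k\hat L^k+\hat L^k\hat L^k)\Psi=I_1+(L_q+\hat L_q)\Psi-2I_2+I_3,
\]
where
\begin{align*}
I_1&=K\big[\dv_x\big(b^k(b^k\cdot\nabla_x\varrho)\big)+2\dv_x\big(b^k\dv_y(\hat b^k\varrho)\big)+\dv_y\big(\hat b^k(\hat b^k\cdot\nabla_y\varrho)\big)\big],\\
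I_2&=\partial_r\big[Kc^k\big(b^k\cdot\nabla_x\varrho+\dv_y(\hat b^k\varrho)\big)\big]+\partial_s\big[K\hat c^k\big(\hat b^k\cdot\nabla_y\varrho+\dv_x(b^k\varrho)\big)\big],\\
I_3&=\partial_r(|c|^2\Psi_r)+\partial_s(|\hat c|^2\Psi_s)+2\partial_r\partial_s(c^k\hat c^k\Psi).
\end{align*}
The diffusion term $I_0=(\fa^2\Delta_x+2\fa\hat\fa\nabla_x\cdot\nabla_y+\hat\fa^2\Delta_y)\Psi$ has the form of $I_1$, with the $b^k$ replaced by $\fa$ times the coordinate vectors. In case (A), $I_2=I_3=0$.

\emph{Step 4: the terms $I_0$ and $I_1$.} By \eqref{eq:w} and Minkowski's inequality,
\[
\int\|b(s+\eta w(s))-b(s)\|^2\dd s\le C\eta^2 .
\]
Translations are continuous in $L_2(\dd r)$ and in $L_2(\dd r;C^1(\overline D))$. So in all three cases, for $\iota$ small enough,
\begin{equation}\label{eq:nik}
\iint K\big(|\fa(r)-\fa(s)|^2+\|b(r)-b(s)\|^2\big)\dd r\,\dd s\le C\ve^2 .
\end{equation}
Expand the bracket in $I_1$ according to the $x$-derivatives of $\rho_\ve$. The coefficient of $D^2\rho_\ve$ is $\psi(b^k-\hat b^k)\otimes(b^k-\hat b^k)$. The coefficient of $\nabla\rho_\ve$ is
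\[
\psi\big[\dv_x(b^k\otimes b^k)-\dv_y(\hat b^k\otimes\hat b^k)+2b^k\dv_y\hat b^k-2\hat b^k\dv_xb^k\big]+2(b^k\cdot\nabla\psi)(b^k-\hat b^k).
\]
The coefficient of $\rho_\ve$ is bounded by $C(\Lambda^2(r)+\Lambda^2(s))$. Since
\[
|b-\hat b|+|\nabla_xb-\nabla_y\hat b|\le C\ve\Lambda(r)+C\|b(r)-b(s)\|,
\]
we obtain
\[
|I_1|\le C\ve^{-d}K\big(\Lambda^2(r)+\Lambda^2(s)+\ve^{-2}\|b(r)-b(s)\|^2\big).
\]
By \eqref{eq:shift}, $\int\varrho\,\dd y=\psi$ and divergences in $y$ integrate to zero. So $\int I_1\dd y=K\dv(b^k(b^k\cdot\nabla\psi))$. Now \eqref{eq:nik} and (R1) give $I_1\lto\dv(b^k(b^k\cdot\nabla\psi))$. In the same way $I_0\lto\fa^2\Delta\psi$.

\emph{Step 5: the term $I_2$.} Put
\[
P^k=b^k(x,r)\cdot\nabla_x\varrho+\dv_y\big(b^k(y,r)\varrho\big),\qquad\pi=c^kP^k,\qquad e^k=b^k(y,s)-b^k(y,r).
\]
Then $I_2=\partial_r(\pi K)+\partial_s(\pi K)+\partial_r\Theta_1+\partial_s\Theta_2$, where
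\begin{align*}
\Theta_1&=Kc^k\dv_y(e^k\varrho),\\
\Theta_2&=K\big[(\hat c^k-c^k)P^k+\hat c^ke^k\cdot\nabla_y\varrho+\hat c^k\big(c_r^k(x,r)-c_r^k(y,r)\big)\varrho\big].
\end{align*}
We have $|P|\le C\ve^{-d}\|b(r)\|$ and $|P_r|\le C\ve^{-d}(\|b(r)\|+\|b_r(r)\|)$. By \eqref{eq:cons}, $|\pi_r|\le C\ve^{-d}\Lambda^2$. In case (C), $\pi$ is continuous across $r=0$ because $\|c(r)\|\|b(r)\|\to0$. Since $\int\pi\,\dd y=q\cdot\nabla\psi$, rule (R3) shows that the first two terms of $I_2$ tend to $(q\cdot\nabla\psi)_r$.

Let $s$ be regular. By \eqref{eq:w}, \eqref{eq:cons} and \eqref{eq:ell}, on the support of $K$,
\[
(|c|+|\hat c|)\,\|b(r)-b(s)\|\le o(1)\,|w(s)|^{-1/2}\ell(s)^{1/2}=o(\ve),\qquad|\hat c-c|\le C\ve|w(s)|^{1/2}.
\]
Hence
\[
|\Theta_1|\le o(1)\,\ve^{-d}K,\qquad|\Theta_2|\le\ve^{-d}K\big(o(1)+C\ve|w(s)|^{1/2}\Lambda(r)\big).
\]
Also $\ve|w(s)|^{1/2}\int K\Lambda\,\dd r=o(1)$ by \eqref{eq:ell}.

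If $s$ is not regular, then $r,s\in J=[-2\iota/\delta,2\iota/\delta]$, $|c|+|\hat c|\le C(\iota/\delta)^{1/2}$ and $K\le C/\iota$. By the Cauchy--Schwarz inequality, the contributions of such $s$ to $\sup_r\int|\Theta_1|\dd s$ and to $\sup_s\int|\Theta_2|\dd r$ are at most
\[
C\ve^{-d-1}\Big(\sup_{0\ne r\in J}\|c(r)\|\|b(r)\|+\delta^{-1/2}\|\Lambda\|_{L_2(J)}\Big).
\]
For fixed $\ve$ this tends to zero with $\iota$, and we choose $\iota$ so that it is at most $1$. Then $\Theta_1$ is $r$-small and $\Theta_2$ is $s$-small. Thus $I_2\lto(q\cdot\nabla\psi)_r$.

\emph{Step 6: the term $I_3$.} By \eqref{eq:K},
\[
I_3=\partial_r(|c|^2\varrho_rK)+\partial_s(|\hat c|^2\varrho_rK_1)-\partial_r\partial_s(\varrho Z),\qquad Z=|c|^2K_{-1}+|\hat c|^2K_1-2c^k\hat c^kK .
\]
The first two terms tend to $(|c|^2\psi_r)_r$ by \eqref{eq:E}. By the definition of the kernels,
\[
0\le Z=\int\frac{|c-(1+\eta w')\hat c|^2}{1+\eta w'}\,\kappa_\iota\big(r-s-\eta w(s)\big)\kappa_\delta(\eta)\,\dd\eta\le C_0K\big(|c-\hat c|^2+\delta^2|\hat c|^2\big).
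\]
On the support of $K$ we have $|c(x,r)-c(x,s)|^2=o(1)\ell(s)$ and $|c(x,s)-c(y,s)|^2\le C_0\ve^2|w(s)|$. Therefore
\[
Z\le\frac{o(1)\ell(s)+C_0(\ve^2+\delta^2)|w(s)|}{\ell(s)}\le o(1)+\frac{C_0}{M}.
\]
Set $\Xi'=-\frac12\partial_r\partial_s(\varrho Z)$. Integration by parts in $r$ and $s$ gives $|\lla\Xi'\rra|\le C_0/M$ for small $\ve$, after enlarging $C_0$. By \eqref{eq:LL}, the limits of all the other terms add up to $\cL\psi$.
\end{proof}

\end{document}
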